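\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cyc}{C^{\circlearrowright}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Dl}{D_{\ell,r}}

\begin{document}

\title{Restricted orientations of random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collares, Kohayakawa, Morris and Mota determined, up to polylogarithmic factors in the exponent, how many orientations of $G(n,p)$ have no cyclic triangle, how many make every $K_r$ transitive, and how many contain no strongly connected $K_r$. We prove all three theorems by one short argument. It rests on two inequalities valid for every graph: a lower bound obtained by colouring the vertices at random, and an upper bound obtained from the Sauer--Shelah lemma.
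\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and an oriented graph $\vec H$, let $D(G,\vec H)$ count the ways of directing the edges of $G$ so that no copy of $\vec H$ appears. In 1974 Erd\H{o}s~\cite{Er} asked how large this number can be when $G$ has $n$ vertices. Alon and Yuster~\cite{AY} gave the exact answer for tournaments and large $n$; see~\cite{BJS} for other oriented graphs.

The case of the binomial random graph was first considered by Allen, Kohayakawa, Mota and Parente~\cite{AKMP}, who located the threshold above which $\log D(G(n,p),\cyc_r)$ is $o(pn^2)$, where $\cyc_r$ denotes the directed $r$-cycle. Collares, Kohayakawa, Morris and Mota~\cite{CKMM} then found the order of growth beyond the threshold for $\cyc_3$, and for two generalizations to larger cliques. Write $T_r(n,p)$ for the number of orientations of $G(n,p)$ whose copies of $K_r$ are all transitive, and $S_r(n,p)$ for the number that have no strongly connected copy of $K_r$. Below, $\widetilde\Theta$ hides powers of $\log n$.

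\begin{thm}[{\cite[Theorem~1.5]{CKMM}}]\label{thm:T}
For each $r\ge3$, with high probability,
\[
\log_2T_r(n,p)=
\begin{cases}
(1+o(1))\,p\binom n2&\text{if } n^{-2}\ll p\ll n^{-2/(r+1)},\\[3pt]
\widetilde\Theta\big(p^{2-\binom r2}n^{4-r}\big)&\text{if } n^{-2/(r+1)}\ll p\ll n^{-2/(r+2)},\\[3pt]
\widetilde\Theta(n/p)&\text{if } p\gg n^{-2/(r+2)}.
\end{cases}
\]
\end{thm}

\begin{thm}[{\cite[Theorem~1.8]{CKMM}}]\label{thm:S}
For each $r\ge3$, with high probability,
\[
\log_2S_r(n,p)=
\begin{cases}
(1+o(1))\,p\binom n2&\text{if } n^{-2}\ll p\ll n^{-2/(r+1)},\\[3pt]
\widetilde\Theta\big(n/p^{(r-1)/2}\big)&\text{if } p\gg n^{-2/(r+1)}.
\end{cases}
\]
\end{thm}

Since $S_3(n,p)=D(G(n,p),\cyc_3)$, the case $r=3$ is their theorem on cyclic triangles~\cite[Theorem~1.2]{CKMM}. Campos, Collares and Mota~\cite{CCM} later extended that case to longer cycles by means of graph containers. We are not aware of a proof of Theorems~\ref{thm:T} and~\ref{thm:S} other than the original one.

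\subsubsection*{A common generalization}
We treat the two problems as the extreme members of a single family. Integers $3\le\ell\le r$ are fixed throughout, and implicit constants may depend on them.

\begin{defn}
A \emph{marked clique} of a graph $G$ is a copy of $K_\ell$ that lies in some copy of $K_r$ in $G$. An orientation of $G$ is \emph{valid} if no marked clique is strongly connected, and $\Dl(G)$ denotes the number of valid orientations.
\end{defn}

All the regimes above are governed by one parameter $q=q(n,p)>0$, defined by
\begin{equation}\label{eq:q}
q^{\ell-2}=\min_{j\in\{\ell,r\}}n^{j-2}p^{\binom j2-1}=\min_{j\in\{\ell,r\}}\big(np^{(j+1)/2}\big)^{j-2}.
\end{equation}
Informally, $q^{\ell-2}$ is the number of marked cliques per edge of $G(n,p)$. The second expression shows that $q\to0$ if $p\ll n^{-2/(r+1)}$, and that $q\ge1$ if $p\ge n^{-2/(r+1)}$.

\begin{thm}\label{thm:main}
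Let $G=G(n,p)$ and $\omega\to\infty$. The following hold with high probability.
\begin{enumerate}
\item[(a)] If $n^{-2}\ll p\ll n^{-2/(r+1)}$, then $\log_2\Dl(G)=(1+o(1))\,p\binom n2$.
\item[(b)] If $p\ge n^{-2/(r+1)}$, then
\[
\frac{pn^2}{\omega q}\le\log_2\Dl(G)\le O\bigg(\frac{pn^2(\log n)^2}{q}\bigg).
\]
\end{enumerate}
\end{thm}

To deduce the two earlier theorems, take $\omega=\log n$. For $\ell=r$ we have $\Dl(G)=S_r(n,p)$ and $pn^2/q=n/p^{(r-1)/2}$, which gives Theorem~\ref{thm:S}. For $\ell=3$ we have $\Dl(G)=T_r(n,p)$, because a tournament is transitive exactly when it has no cyclic triangle, and
\[
pn^2/q=\max\big\{n/p,\ p^{2-\binom r2}n^{4-r}\big\}.
\]
The ratio of the first term to the second is $(np^{(r+2)/2})^{r-3}$, and Theorem~\ref{thm:T} follows.

\subsubsection*{Comparison with the original proof}
The lower bounds in~\cite{CKMM} come from placing the vertices on a line and freeing short edges. They take four propositions, which involve a second moment computation and, for large $p$, a theorem of Goddard, Kenyon, King and Schulman~\cite{GKKS} on acyclic orientations. We instead colour the vertices at random, \emph{after} the graph is given. This yields a deterministic inequality (Lemma~\ref{lem:lower}) which needs only the numbers of edges and marked cliques, and which covers every range of $p$ at once.

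The upper bounds in~\cite{CKMM} use three constructions of minimal sets of edges that determine an orientation, and two applications of Janson's inequality, each with its own case analysis. We replace the constructions by one observation: the possible out-neighbourhoods of a vertex cannot shatter the rest of a marked clique through it (Lemma~\ref{lem:upper}). We apply Janson's inequality once, to transversal cliques inside a neighbourhood, where all overlaps are handled by a single formula.

Several ideas are borrowed. Directing most edges along a linear order, adding vertices one at a time, using a Hamilton path, and finding cliques by Janson's inequality all come from~\cite{CKMM}. Ordered partitions are used in~\cite{CCM} to count $\cyc_r$-free tournaments. Shattering was first applied to orientations by Kozma and Moran~\cite{KM}. They work with the whole edge set, which for $\cyc_3$ gives an upper bound no smaller than $2^{e(G)/2}$, whereas we work at one vertex at a time.

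Section~\ref{sec:lower} contains the lower bounds. In Section~\ref{sec:triangles} we prove the shattering inequality and apply it to triangles, and in Section~\ref{sec:cliques} we complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:open} concerns the logarithmic factors that remain.

\section{Lower bounds}\label{sec:lower}

If all edges between colour classes point towards the larger colour, then only monochromatic cliques can be strongly connected. A random colouring destroys cliques faster than it destroys edges, and this is all that we need.

\begin{lemma}\label{lem:lower}
If $G$ is a graph with $\kappa$ marked cliques and $k$ is a positive integer, then
\[
\log_2\Dl(G)\ge\frac{e(G)}{k}-\binom\ell2\frac{\kappa}{k^{\ell-1}}.
\]
\end{lemma}

\begin{proof}
Give each vertex an independent, uniformly random colour from $\{1,\dots,k\}$. Call an edge \emph{free} if it is monochromatic and lies in no monochromatic marked clique. The expected number of free edges is at least the right-hand side above, so we may fix a colouring with at least that many.

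List the vertices in non-decreasing order of colour. Direct the free edges arbitrarily, and all other edges forwards. The colour never decreases along an arc, so a strongly connected marked clique would be monochromatic. It would then contain no free edge, and so be transitive, which is absurd. Thus every choice for the free edges gives a valid orientation.
\end{proof}

\begin{prop}\label{prop:lower}
Let $p\gg n^{-2}$, and let $k=k(n)$ be a positive integer with $k\gg q$. Then, with high probability,
\[
\log_2\Dl\big(G(n,p)\big)\ge(1-o(1))\,\frac pk\binom n2.
\]
\end{prop}

\begin{proof}
With high probability $G(n,p)$ has $(1+o(1))p\binom n2$ edges. Every marked clique is a $K_\ell$ and lies in a $K_r$, so
\[
\Ex[\kappa]\le\min_{j\in\{\ell,r\}}n^jp^{\binom j2}=pn^2q^{\ell-2}.
\]
By Markov's inequality, $\kappa=o(pn^2k^{\ell-2})$ with high probability. Now apply Lemma~\ref{lem:lower}.
\end{proof}

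When $q\to0$ we may take $k=1$. Together with the trivial bound $\Dl(G)\le2^{e(G)}$, this proves Theorem~\ref{thm:main}(a). When $q\ge1$, the choice $k=\lceil\sqrt\omega\,q\rceil$ proves the lower bound in~(b).

Although we do not need it, $\omega$ can be replaced by a constant. For $p\ge n^{-2/(r+1)}$, the numbers of copies of $K_\ell$ and $K_r$ are with high probability at most twice their means~\cite[Section~4.4]{AS}. Then $\binom\ell2\kappa\le pn^2q^{\ell-2}$, and Lemma~\ref{lem:lower} with $k=\lceil4q\rceil$ gives $\log_2\Dl(G(n,p))\ge pn^2/(25q)$.

\section{Upper bound for triangles}\label{sec:triangles}

We begin with cyclic triangles, for which the deterministic inequality of this section is essentially the whole proof.

\begin{thm}\label{thm:triangles}
For every $0<p\le1$, with high probability,
\[
\log D\big(G(n,p),\cyc_3\big)\le\frac{3n(\log n)^2}{p}.
\]
\end{thm}

A family $\cA$ of sets \emph{shatters} a set $T$ if every subset of $T$ has the form $A\cap T$ with $A\in\cA$. We use Pajor's version~\cite{Pa} of the Sauer--Shelah lemma, and recall its standard proof.

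\begin{lemma}\label{lem:pajor}
A family $\cA$ of subsets of a finite set shatters at least $|\cA|$ sets.
\end{lemma}

\begin{proof}
This is clear if $|\cA|\le1$. Otherwise, pick an element $x$ lying in some but not all members, and split $\cA$ into two families according to membership of $x$. Neither shatters a set containing $x$. A set $T$ shattered by either of them is shattered by $\cA$, and if $T$ is shattered by both, then $\cA$ also shatters $T\cup\{x\}$. The result follows by induction.
\end{proof}

Say that a set $T\subset N(v)$ is \emph{$v$-safe} if there is no $Q\subset T$ such that $Q\cup\{v\}$ spans a marked clique. Subsets of $v$-safe sets are $v$-safe. The next lemma holds for all $\ell$ and $r$.

\begin{lemma}\label{lem:upper}
Let $G$ be a graph on $[n]=\{1,\dots,n\}$, and let $Z_v$ be the number of $v$-safe subsets of $N(v)\cap[v-1]$. Then
\[
\Dl(G)\le\prod_{v=1}^nZ_v.
\]
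In particular, if for every $v$ all $v$-safe sets have size at most $t$, then $\Dl(G)\le n^{tn}$.
\end{lemma}

\begin{proof}
Fix $v$ and an orientation $\sigma$ of the edges inside $[v-1]$. Let $\cA$ be the family of sets $N^+(v)\cap[v-1]$ that arise from valid orientations of $G$ extending $\sigma$. Each member of $\cA$ specifies the directions of all edges between $v$ and $[v-1]$, so it suffices to show that $|\cA|\le Z_v$.

Suppose that $Q\subset N(v)\cap[v-1]$ and that $Q\cup\{v\}$ spans a marked clique. Every tournament has a directed Hamilton path~\cite{Re}, so $\sigma$ contains such a path through $Q$, from $x$ to $y\ne x$, say. No member of $\cA$ contains $x$ but not $y$, for otherwise
\[
v\to x\to\dots\to y\to v
\]
would make the clique strongly connected. Hence $\cA$ shatters no set containing $Q$. Every set shattered by $\cA$ is therefore $v$-safe, and Lemma~\ref{lem:pajor} gives $|\cA|\le Z_v$.

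The last assertion holds because an $(n-1)$-set has at most $n^t$ subsets of size at most $t$.
\end{proof}

For $\ell=3$ and $G=K_n$ with $n\ge r$ we have $Z_v=v$, so the lemma gives the exact value $n!$.

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
When $\ell=r=3$, a subset of $N(v)$ is $v$-safe exactly when it is independent. Put $t=\lfloor3(\log n)/p\rfloor$. The expected number of independent sets of size $t+1$ is at most $(ne^{-pt/2})^{t+1}=o(1)$, so with high probability Lemma~\ref{lem:upper} gives the bound $n^{tn}$.
\end{proof}

\section{Upper bound for larger cliques}\label{sec:cliques}

It remains to bound the size of safe sets in general. We shall obtain the following estimate, which has the same powers of $\log n$ as Theorems~4.1, 4.2, 5.1 and~5.2 of~\cite{CKMM}.

\begin{thm}\label{thm:upper}
If $p\ge n^{-2/(r+1)}$, then, with high probability,
\[
\log\Dl\big(G(n,p)\big)=O\bigg(\frac{n(\log n)^2}{p}+\frac{pn^2(\log n)^{1+1/(\ell-2)}}{q}\bigg).
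\]
\end{thm}

Since $q\le np^2$ by~\eqref{eq:q}, this implies the upper bound in Theorem~\ref{thm:main}(b).

We use Janson's inequality in the following form~\cite[Theorem~2.18]{JLR}. If $B_1,B_2,\dots$ are finitely many non-empty sets of pairs of vertices, then the probability that $G(n,p)$ contains none of them is at most $\exp(-\mu^2/\overline\Delta)$, where
\[
\mu=\sum_ip^{|B_i|}\qquad\text{and}\qquad\overline\Delta=\sum_{(i,j)\,:\,B_i\cap B_j\ne\emptyset}p^{|B_i\cup B_j|},
\]
the second sum including the terms $i=j$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:partite}
Let $V_1,\dots,V_m$ be disjoint sets of vertices, where $m\ge2$ and $1\le|V_1|\le\dots\le|V_m|$, and put $\mu_j=|V_1|\cdots|V_j|\,p^{\binom j2}$. The probability that $G(n,p)$ has no $K_m$ with one vertex in each $V_i$ is at most
\[
\exp\Big(-2^{-m}\min_{2\le j\le m}\mu_j\Big).
\]
\end{lemma}

\begin{proof}
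Here $\mu=\mu_m$. The pairs of transversals that agree in precisely the parts indexed by a given set $I$, of size $j\ge2$, contribute at most
\[
\frac{(|V_1|\cdots|V_m|)^2}{\prod_{i\in I}|V_i|}\;p^{2\binom m2-\binom j2}\le\frac{\mu^2}{\mu_j}
\]
to $\overline\Delta$. There are fewer than $2^m$ choices of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $s=pn/q$. As $\binom j2-1=\binom{j-1}2+(j-2)$, the definition~\eqref{eq:q} gives
\begin{equation}\label{eq:s}
s^{\ell-2}(pn)^{j-\ell}p^{\binom{j-1}2}\ge1\qquad\text{for }j\in\{\ell,r\}.
\end{equation}
Let $L=\log n$ and $C=2r(8r)^r$, and define
\[
u=\Big\lceil C\max\big\{L/p,\ sL^{1/(\ell-2)}\big\}\Big\rceil\qquad\text{and}\qquad t=(r-1)u.
\]
We will show that with high probability no vertex $v$ has a $v$-safe set of size $t$. Lemma~\ref{lem:upper} then yields $\log\Dl(G(n,p))\le tn\log n$, as required.

Since $pn\ge\sqrt n$, Chernoff's inequality shows that with high probability all degrees are at least $pn/2$. Fix $v$, expose only the edges at $v$, and suppose that $N=N(v)$ has size at least $pn/2$. Let $T\subset N$ have size $t$, and put $w=\lfloor|N|/(r-1)\rfloor$. Then $w\ge u$ and $w\ge pn/(4r)$. As $(r-1)w\le|N|$, we can choose disjoint sets
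\[
V_1,\dots,V_{\ell-1}\subset T\ \text{ of size }u\qquad\text{and}\qquad V_\ell,\dots,V_{r-1}\subset N\ \text{ of size }w,
\]
the second list being empty if $\ell=r$. A clique with one vertex in each $V_i$ forms a $K_r$ together with $v$, and its first $\ell-1$ vertices then show that $T$ is not $v$-safe. The pairs inside $N$ are still unexposed, so Lemma~\ref{lem:partite} applies with $m=r-1$.

The ratio $\mu_{j+1}/\mu_j=|V_{j+1}|\,p^j$ is non-increasing in $j$ as long as $|V_{j+1}|$ stays constant. Thus $\log\mu_j$ is concave on each of the intervals $[2,\ell-1]$ and $[\ell-1,r-1]$, and the minimum in the lemma is one of $\mu_2$, $\mu_{\ell-1}$ and $\mu_{r-1}$. We have $\mu_2=pu^2\ge CuL$, while for $j\in\{\ell,r\}$, by~\eqref{eq:s},
\[
\mu_{j-1}=u^{\ell-1}w^{j-\ell}p^{\binom{j-1}2}\ge(4r)^{-r}u\,(u/s)^{\ell-2}\ge(4r)^{-r}CuL.
\]
Hence $T$ is $v$-safe with probability at most $\exp(-(8r)^{-r}CuL)\le e^{-2tL}$. There are $n$ choices of $v$ and at most $n^t=e^{tL}$ choices of $T$. Since $ne^{-tL}\to0$, the proof is complete.
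\end{proof}

\section{Open problems}\label{sec:open}

The proofs above do not remove the logarithmic gap in Theorem~\ref{thm:main}(b), so the following problem, posed in~\cite{CKMM} for $\ell\in\{3,r\}$, is left open.

\begin{prob}
Find the typical value of $\log\Dl(G(n,p))$ to within a constant factor when $p\gg n^{-2/(r+1)}$.
\end{prob}

For constant $p$ there are $\exp(\Omega(n\log n))$ acyclic orientations~\cite[Proposition~2.2]{CKMM}, so Lemma~\ref{lem:lower} loses a logarithm there. For triangles it is conjectured in~\cite{CKMM} that this is the only loss, in the sense that $D(G(n,p),\cyc_3)\le2^{O(n/p)}n!$ for $p\ge n^{-1/2}$.

Near the threshold, the gap can be narrowed by running the last proof with $L=2+\log q$. With high probability all degrees are at most $2pn$, and since $t\ge s$, each neighbourhood then has at most
\[
q^t(1+1/q)^{2pn}\le q^te^{2s}\le e^{tL}
\]
subsets of size at most $t$. This bounds both $Z_v$ and the number of choices of $T$. Moreover $s\ge1$, so $tL\ge CsL\ge C\log(sq)\ge(C/2)\log n$, and again $ne^{-tL}\to0$. Therefore, for $p\ge n^{-2/(r+1)}$, with high probability
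\[
\log\Dl\big(G(n,p)\big)=O\bigg(\frac{pn^2(2+\log q)^2}{q}\bigg).
\]
In particular, the left-hand side is $o(pn^2)$ whenever $p\gg n^{-2/(r+1)}$.

\end{document}
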